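\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,url}

\newcommand{\Aff}{{\mathbb A}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\la}{{\lambda}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liegl}{\mathfrak{gl}}
\newcommand{\liesl}{\mathfrak{sl}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Extending covariants from the Hesse plane]%
{Extending covariants of the elliptic~normal~quintic
from the Hesse plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Fisher showed that an integer weight discrete covariant on the Hesse
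  family extends, after multiplication by a power of the discriminant,
  to a covariant on all genus one models of degree $5$. We give a
  short proof, valid in every characteristic other than $2$, $3$ and
  $5$, that uses neither the geometry of genus one curves nor the ring
  of invariants. The same calculation gives Fisher's test for when no
  power of the discriminant is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\begin{defn}
Let $V$ and $W$ be vector spaces with bases $v_i$ and $w_i$ indexed by
$i \in \Z/5\Z$, and let $G = \SL(V) \times \SL(W)$.
\begin{enumerate}
\item A {\em genus one model} is an element of the $50$-dimensional
  space $X = \wedge^2 V \otimes W$.
\item A {\em covariant} with values in a rational representation $Y$
  of $\GL(V) \times \GL(W)$ is a $G$-equivariant polynomial map
  $X \to Y$.
\end{enumerate}
\end{defn}

Here and below the ground field $K$ is algebraically closed, and its
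characteristic is not $2$, $3$ or $5$.

A model $\phi$, viewed as an alternating matrix with entries in $W$,
has five $4 \times 4$ Pfaffians $p_i \in S^2 W$. For general $\phi$
they cut out an elliptic normal quintic in $\PP^4$. Using
$\wedge^4 V \cong V^*$ they may be collected into the covariant
\[ P_2(\phi) = \tfrac{1}{2} \, \phi \wedge \phi
   = \textstyle\sum v_i^* \otimes p_i \in V^* \otimes S^2 W. \]
Invariants and covariants of higher degree give the Jacobian of the
quintic \cite{g1inv}, families of $5$-congruent elliptic curves
\cite{g1hess}, \cite{enqI}, and the covering map needed in a
$5$-descent \cite{enqII}. Few of them can be written out in $50$
variables, and so Fisher works with their restrictions to the plane
$A \subset X$ of Hesse models. His main theorem
\cite[Theorem~2.6]{enqII}, restated as Theorem~\ref{mainthm} below,
says that any polynomial map on $A$ with the necessary symmetries
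becomes the restriction of a covariant once it is multiplied by a
power of the discriminant. Our purpose is to give a simpler proof.

The proof in \cite{enqII} extends the map by equivariance and then
examines the denominator. It draws on much of the theory of genus one
curves: the reduction of every non-singular model to Hesse form
\cite[Proposition~4.1]{g1hess}, the structure of the ring of
invariants and the smoothness criterion \cite[Theorem~4.4]{g1inv}, the
description of orbit closures \cite[Lemma~4.10]{g1inv}, and the
transformation law for the invariant differential
\cite[Proposition~5.19]{g1inv}. In positive characteristic it also
requires the evaluation of a $50 \times 50$ determinant.

We keep Fisher's plan but need none of these inputs. Instead we use
the $G$-equivariant bilinear map
\begin{equation}
\label{def:bracket}
 [~,~] : X \times X \to \wedge^4 V \otimes \wedge^2 W \, ; \quad
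 [\omega \otimes w, \omega' \otimes w']
   = (\omega \wedge \omega') \otimes (w \wedge w').
\end{equation}
We show that if $\phi \in A$ has non-zero discriminant then
$\xi \mapsto [\phi,\xi\phi]$ is injective on the Lie algebra of $G$.
By symmetry it is enough to check this for diagonal $\xi$, and that
takes a few lines. A dimension count then shows both that $A$ is
transverse to the orbit of $\phi$, and that $A$ can be recovered from
$\phi$ as the kernel of $[\phi,-]$.

The map~(\ref{def:bracket}) is not new. It is part of the Lie bracket
in a $\Z/5\Z$-grading of $E_8$, for which $A$ is a Cartan subspace in
the sense of Vinberg \cite{Vin}; see Gruson and Sam
\cite[Section~2.1]{GS}. From that theory we borrow the idea of
recovering a Cartan subspace from one of its general elements. This
idea is used to compute generic stabilisers in, for example,
\cite[Section~2]{BFM}. Benedetti, Bolognesi, Faenzi and Manivel
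\cite[Sections~3.1 and~3.2]{BBFM} check that $[A,A]=0$, and find the
pointwise stabiliser of $A$ by an argument with pentagons. Our proof
of Lemma~\ref{lem:stab}(i) is a variant of theirs. The normaliser of
the Heisenberg group goes back to Horrocks and Mumford \cite{HM}. For
general restriction theorems see \cite{Vin}, \cite{LR}, \cite{Levy} in
the case of invariants, and \cite[Section~2]{PY} in the case of
covariants in characteristic zero. We do not appeal to any of these
general theorems.

Section~\ref{sec:discov} contains the definitions and the statement of
the theorem. The calculation with the bracket is made in
Section~\ref{sec:bracket}, and the proof is completed in
Section~\ref{sec:frac}. As a supplement, in Section~\ref{sec:denom} we
deduce the criterion \cite[Theorem~4.4]{enqII} for a denominator to be
absent. The applications of these two theorems in \cite{enqII},
including the formula for the covering map, are not revisited.

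\section{Discrete covariants}
\label{sec:discov}

We follow the conventions of \cite{enqI}, \cite{enqII}. All sums are
over $i \in \Z/5\Z$, and we often omit the symbol $\otimes$. Put
$\alpha_i = v_{i+1} \wedge v_{i-1}$ and
$\beta_i = v_{i+2} \wedge v_{i-2}$. The {\em Hesse models}
\[ u(a,b) = \textstyle\sum (a \alpha_i + b \beta_i) w_i \]
form a plane $A \subset X$ with co-ordinates $a$ and $b$. Their
Pfaffians are
\begin{equation}
\label{pfaff}
 p_i = ab \, w_i^2 + b^2 w_{i+1} w_{i-1} - a^2 w_{i+2} w_{i-2}.
\end{equation}

Fix a primitive fifth root of unity $\zeta$. The {\em Heisenberg
group} $H \subset G$ is generated by
\[ \sigma : v_i \mapsto \zeta^{2i} v_i, \,\, w_i \mapsto \zeta^i w_i
 \qquad \text{and} \qquad
 \tau : v_i \mapsto v_{i+1}, \,\, w_i \mapsto w_{i+1}. \]
It acts irreducibly on $V$ and on $W$. Its centre $Z$ is generated by
$\sigma \tau \sigma^{-1} \tau^{-1} = (\zeta^2 I_V, \zeta I_W)$, and
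$H/Z \cong (\Z/5\Z)^2$. The subspace $X^\sigma$ fixed by $\sigma$ is
spanned by the ten tensors $\alpha_i w_i$ and $\beta_i w_i$, and so
$X^H = A$.

The actions of $H$ on $V$ and $W$ extend to a semi-direct product of
$H$ with $\Gamma = \SL_2(\Z/5\Z)$; see \cite{HM} or
\cite[Sections~3 and~4]{enqI}. This makes $\Gamma$ a subgroup of $G$,
with the following two classical properties.
\begin{enumerate}
\item[(a)] $\Gamma$ normalises $H$, and acts on
  $H/Z \cong (\Z/5\Z)^2$ in the standard way.
\item[(b)] The action on $A$ embeds $\Gamma$ in $\SL_2(K)$ as the
  binary icosahedral group, and leaves invariant Klein's form
  \[ D = ab(a^{10} - 11 a^5 b^5 - b^{10}). \]
\end{enumerate}
The zeros of $D$ in $\PP^1$ are the $12$ vertices of the icosahedron,
and form a single $\Gamma$-orbit. (Since $|\Gamma| = 120$ is
invertible in $K$, the stabiliser of a point of $\PP^1$ is cyclic. It
therefore has order at most $10$, and so no orbit has fewer than $12$
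points.) The {\em discriminant} of a Hesse model is $\Delta = D^5$. We
write $U \subset A$ for the open set where $D \not= 0$.

Let $Y$ be a rational representation of $\GL(V) \times \GL(W)$ that is
homogeneous of degree $(r,s)$, meaning that $(x I_V, y I_W)$ acts on
it as $x^r y^s$.

\begin{defn}
\begin{enumerate}
\item A {\em discrete covariant} is a $\Gamma$-equivariant
  polynomial map $f : A \to Y^H$. It {\em is a covariant} if it is the
  restriction of a covariant $X \to Y$.
\item The {\em weights} of a homogeneous discrete covariant of degree
  $d$ are $p = (2d-r)/5$ and $q = (d-s)/5$.
\end{enumerate}
\end{defn}

\begin{thm}[Fisher]
\label{mainthm}
If $f : A \to Y^H$ is a discrete covariant with integer weights, then
there is an integer $k \ge 0$ such that $\Delta^k f$ is a covariant.
\end{thm}

\begin{rem}
\label{rem:N}
Let $N \subset G$ be the subgroup generated by $H$, $\Gamma$ and the
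centre $\mu_5 \times \mu_5$ of $G$. Since $(x I_V, y I_W)$ acts on $A$
as $x^2 y$, the weights are integers precisely when $f$ commutes with
the centre of $G$. So the map $f : A \to Y$ in Theorem~\ref{mainthm}
is $N$-equivariant. This is the only property of $f$ used in the
proof.
\end{rem}

\section{The bracket}
\label{sec:bracket}

A wedge product of basis vectors vanishes when a subscript is
repeated. Hence $\alpha_i \wedge \alpha_j = 0$ unless $j = i \pm 1$,
$\beta_i \wedge \beta_j = 0$ unless $j = i \pm 2$, and
$\alpha_i \wedge \beta_j = 0$ unless $j = i$. For
$\psi = \sum (a_i \alpha_i + b_i \beta_i) w_i$ this gives
\begin{equation}
\label{formula}
\begin{aligned}
{} [u(a,b),\psi] = \,\, & a \textstyle\sum (a_{i+1} - a_i)
   (\alpha_i \wedge \alpha_{i+1}) (w_i \wedge w_{i+1}) \\
 & + b \textstyle\sum (b_{i+2} - b_i)
   (\beta_i \wedge \beta_{i+2}) (w_i \wedge w_{i+2}),
\end{aligned}
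\end{equation}
where the ten tensors on the right are linearly independent. In
particular $[A,A] = 0$.

Let $\lieg = \liesl(V) \times \liesl(W)$. The group $H$ acts on
$\lieg$ by conjugation, through its abelian quotient $H/Z$.

\begin{lem}
\label{lem:diag}
Let $\xi \in \lieg$.
\begin{enumerate}
\item If $\xi$ is an eigenvector for $H$ then
  $\gamma \xi \gamma^{-1}$ is diagonal for some $\gamma \in \Gamma$.
\item If $\xi$ is diagonal, and $[\phi,\xi\phi] = 0$ for some
  $\phi = u(a,b)$ with $ab \not= 0$, then $\xi = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) No character of $(\Z/5\Z)^2$ is injective, so $\xi$ is fixed by a
non-trivial element of $H/Z$. By~(a) these elements are permuted
transitively by $\Gamma$. So some $\gamma \xi \gamma^{-1}$ commutes
with $\sigma$, which has distinct eigenvalues on each of $V$ and $W$.

(ii) Let $\xi = (\diag(x_i),\diag(y_i))$, where
$\sum x_i = \sum y_i = 0$. Then
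$\xi \phi = \sum (a_i \alpha_i + b_i \beta_i) w_i$ with
\[ a_i = a (x_{i+1} + x_{i-1} + y_i), \qquad
   b_i = b (x_{i+2} + x_{i-2} + y_i). \]
Five equal elements of $K$ with sum zero must vanish.
By~(\ref{formula}) this applies to the $a_i$ and to the $b_i$.
Therefore $x_{i+2} - x_{i+1} = x_{i-1} - x_{i-2}$ for all $i$. The
same remark now applies to the differences $x_{i+1} - x_i$, and then
to the $x_i$ themselves. Finally $a_i = 0$ gives $y_i = 0$.
\end{proof}

\begin{prop}
\label{prop:key}
If $\phi \in U$ then
\[ X = \lieg \phi \oplus A \qquad \text{and} \qquad
   A = \{ \psi \in X : [\phi,\psi] = 0 \}. \]
\end{prop}

\begin{proof}
Since $H$ fixes $\phi$, it preserves the kernel of the linear map
$\xi \mapsto [\phi,\xi\phi]$ on $\lieg$. If this kernel is non-zero
then it contains an eigenvector $\xi$ for $H$. We replace $(\phi,\xi)$
by $(\gamma\phi, \gamma \xi \gamma^{-1})$ with $\gamma$ as in
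Lemma~\ref{lem:diag}(i). By~(b) we still have $D \not= 0$, and so
$ab \not= 0$. This contradicts Lemma~\ref{lem:diag}(ii).

Thus $\lieg \phi$ has dimension $48$ and meets the kernel of
$[\phi,-]$ only in $0$. That kernel contains the plane $A$, and
$\dim X = 50$. Both statements follow.
\end{proof}

\section{Fractional covariants}
\label{sec:frac}

Before extending $f$ we determine the elements of $G$ that preserve
the Hesse plane.

\begin{lem}
\label{lem:stab}
Let $g \in G$.
\begin{enumerate}
\item If $g$ fixes $A$ pointwise then $g \in H$.
\item If $g A = A$ then $g \in N$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By~(\ref{pfaff}) the element $g$ fixes the tensor
\[ P_2(u(1,0)) = - \textstyle\sum v_i^* \otimes w_{i+2} w_{i-2}. \]
So it preserves the locus in $\PP^4$ where all the $w_{i+2} w_{i-2}$
vanish. This is the pentagon obtained by joining the $i$th co-ordinate
point to the $(i+2)$nd for each $i$. Hence $g$ permutes the vertices
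by $i \mapsto \varepsilon i + c$ with $\varepsilon = \pm 1$.
Multiplying by a power of $\tau$ we make $c = 0$. Then
$g w_i = y_i w_{\varepsilon i}$, and comparing coefficients in the
above tensor gives $g v_i = x_i v_{\varepsilon i}$, for some scalars
$x_i$ and $y_i$. The condition that $g$ fixes $u(1,0)$ and $u(0,1)$
now reads
\[ x_{i+1} x_{i-1} y_i = x_{i+2} x_{i-2} y_i = \varepsilon. \]
The permutation $i \mapsto -i$ is even, so
$\prod x_i = \prod y_i = 1$. Taking the product over $i$ therefore
shows that $\varepsilon = 1$. Since
$x_{i+2}/x_{i+1} = x_{i-1}/x_{i-2}$, the ratio $x_{i+1}/x_i$ is
independent of $i$, and so is a fifth root of unity. Multiplying by a
power of $\sigma$ we make it $1$. Then $g = (x I_V, x^{-2} I_W)$ with
$x^5 = 1$, and this belongs to $Z$.

(ii) By (i) the element $g$ normalises $H$. It centralises $Z$, so it
preserves the commutator pairing on $H/Z$, and acts on $H/Z$ with
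determinant~$1$. By~(a) we may multiply by an element of $\Gamma$ to
make this action trivial. Conjugation by $g$ then multiplies $\sigma$
and $\tau$ by elements of $Z$. The $25$ possibilities are accounted
for by the $25$ inner automorphisms of $H$, so after multiplying by an
element of $H$ we may suppose that $g$ centralises $H$. By Schur's
lemma $g$ is then in the centre of $G$.
\end{proof}

We use one standard fact from algebraic geometry. If
$\pi : P \to \Omega$ is a surjective \'etale morphism of smooth
varieties over $K$, then each regular function on $P$ that is constant
on the fibres of $\pi$ is the pull-back of a regular function on
$\Omega$. Since $P \times_\Omega P$ is reduced, this is a case of
faithfully flat descent \cite[Chapter~I, Theorem~2.17]{Milne}.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $\pi : G \times U \to X$ be the map $(g,\phi) \mapsto g \phi$. Its
derivative at $(1,\phi)$ is $(\xi,\psi) \mapsto \xi \phi + \psi$,
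which is an isomorphism $\lieg \oplus A \to X$ by
Proposition~\ref{prop:key}. Translating by $G$ we see that $\pi$ is
\'etale. In particular its image $\Omega$ is open.

Suppose that $g \phi = g' \phi'$ with $\phi,\phi' \in U$, and put
$n = (g')^{-1} g$. Then $n$ carries the kernel of $[\phi,-]$ to the
kernel of $[\phi',-]$. By Proposition~\ref{prop:key} both kernels are
$A$, and so $n \in N$ by Lemma~\ref{lem:stab}. By Remark~\ref{rem:N}
we have $f(\phi') = n f(\phi)$, that is, $g' f(\phi') = g f(\phi)$.
The map $(g,\phi) \mapsto g f(\phi)$ therefore descends to a regular
map $F : \Omega \to Y$. It is $G$-equivariant, and agrees with $f$
on~$U$.

Write $F = R/S$, where $S \in K[X]$ is the least common denominator of
the co-ordinates of $F$. By unique factorisation $S$ is determined up
to a scalar, and has no zeros on $\Omega$. So $G$ acts on $S$ by a
character, and this is trivial since $G$ is perfect. Thus $S$ is an
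invariant and $R$ is a covariant.

The restriction $S|_A$ has no zeros on $U$, so up to a scalar it is a
product of linear factors of $D$. Since $\Gamma$ permutes these
factors transitively, we may scale $R$ and $S$ so that $S|_A = D^m$
for some $m \ge 0$. Invariance under $(I_V,\zeta I_W)$ gives
$\zeta^{12 m} = 1$, and so $m = 5k$. The covariant $R$ then restricts
to $\Delta^k f$.
\end{proof}

\section{Denominators}
\label{sec:denom}

Lemma~\ref{lem:diag} also decides when we may take $k = 0$. Following
\cite[Section~4]{enqII} we define $u_1 : \Aff^5 \to X$ by
\[ u_1(\la_0, \ldots, \la_4)
   = \textstyle\sum (\la_i \alpha_i + \beta_i) w_i, \]
and let $T \subset G$ be the torus of pairs
$(\diag(z_{i+1} z_{i-1}),\diag(z_i))$ with $\prod z_i = 1$. The map
$u_1$ is equivariant if $T$ acts on $\Aff^5$ by
$\la_i \mapsto z_i^2 \la_i/(z_{i+1} z_{i-1})$.

\begin{lem}
\label{lem:slice}
The morphism
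\[ \pi_1 : \GL(V) \times \GL(W) \times \Aff^5 \to X \, ; \quad
   (g,\la) \mapsto g \, u_1(\la) \]
has surjective derivative at $(1,0)$.
\end{lem}

\begin{proof}
Let $\phi_0 = u_1(0) = u(0,1)$. The image of the derivative contains
$X^\sigma$, since $\Aff^5$ contributes the $\alpha_i w_i$, and the
diagonal matrices in $\liegl(W)$ contribute the $\beta_i w_i$. Let
$\lieg'$ and $X'$ be the sums of the non-trivial eigenspaces for
$\sigma$ in $\lieg$ and $X$. Each has dimension $40$, so we need only
show that $\xi \mapsto \xi \phi_0$ is injective as a map
$\lieg' \to X'$.

If not then its kernel contains an eigenvector $\xi$ for $H$. By
Lemma~\ref{lem:diag} there exists $\gamma \in \Gamma$ with
$\gamma \xi \gamma^{-1}$ diagonal, and $\gamma \phi_0 = u(a,b)$ with
$ab = 0$. By~(\ref{pfaff}) the Pfaffians of $\phi_0$, and those of
$\gamma \phi_0$, define pentagons whose vertices are the co-ordinate
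points. As in the proof of Lemma~\ref{lem:stab}(i), it follows that
$\gamma$ permutes the lines $K w_i$, and then also the lines $K v_i$.
So $\xi$ is itself diagonal, which is impossible for
$0 \not= \xi \in \lieg'$.
\end{proof}

\begin{thm}[Fisher]
Suppose that $f : A \to Y^H$ is a discrete covariant with integer
weights.
\begin{enumerate}
\item Exactly one $T$-equivariant rational map
  $f_1 : \Aff^5 \dashrightarrow Y$ satisfies
  $f_1(a,\ldots,a) = f(a,1)$.
\item The map $f_1$ is regular precisely when $f$ is a covariant.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $F = R/S$ be as in Section~\ref{sec:frac}, and take
$f_1 = F \circ u_1$. The element of $T$ with
$(z_0,\ldots,z_4) = (z^{-2},z^{-1},1,z,z^2)$ multiplies $\la_0$ by
$z^{-5}$ and $\la_4$ by $z^5$, and fixes the other $\la_i$. Using such
elements and their cyclic shifts we can move any point with
$\prod \la_i \not= 0$ to the line $\la_0 = \cdots = \la_4$. This gives
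uniqueness.

(ii) A covariant extending $f$ must agree with $F$ on $\Omega$, in
which case $f_1$ is regular. For the converse we note that $F$ is
homogeneous of the same degree as $f$. Writing $g = (g_V,g_W)$ as a
pair of scalars times an element of $G$, we obtain
\[ F(\pi_1(g,\la)) = (\det g_V)^p (\det g_W)^q \, g f_1(\la). \]
So if $f_1$ is regular then $F \circ \pi_1$ is regular at $(1,0)$. By
Lemma~\ref{lem:slice} the map that $\pi_1$ induces on local rings at
this point is faithfully flat. Hence $S$ divides $R$ in the local ring
of $X$ at $u(0,1)$. Since $R/S$ is in lowest terms, $S$ does not
vanish there. But $S|_A = D^{5k}$ and $D(0,1) = 0$. Therefore $k = 0$,
and $R$ extends $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBFM}
V.~Benedetti, M.~Bolognesi, D.~Faenzi and L.~Manivel,
{\em G\"opel varieties}, preprint, 2025, arXiv:2506.22030.

\bibitem{BFM}
V.~Benedetti, D.~Faenzi and S.~Marchesi,
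{\em Derivations tangent to polar discriminants}, preprint, 2026,
arXiv:2611.12413.

\bibitem{g1inv}
T.A.~Fisher, The invariants of a genus one curve,
{\em Proc. Lond. Math. Soc.} (3) {\bf 97} (2008), 753--782.

\bibitem{g1hess}
T.A.~Fisher, The Hessian of a genus one curve,
{\em Proc. Lond. Math. Soc.} (3) {\bf 104} (2012), 613--648.

\bibitem{enqI}
T.A.~Fisher, Invariant theory for the elliptic normal quintic,
I. Twists of $X(5)$, {\em Math. Ann.} {\bf 356} (2013), 589--616.

\bibitem{enqII}
T.A.~Fisher, {\em Invariant theory for the elliptic normal quintic,
II. The covering map}, preprint, 2013, arXiv:1303.2550.

\bibitem{GS}
L.~Gruson and S.V.~Sam, Alternating trilinear forms on a
nine-dimensional space and degenerations of $(3,3)$-polarized Abelian
surfaces, {\em Proc. Lond. Math. Soc.} (3) {\bf 110} (2015), 755--785.
Section numbers refer to arXiv:1301.5276.

\bibitem{HM}
G.~Horrocks and D.~Mumford, A rank $2$ vector bundle on $\PP^4$ with
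$15{,}000$ symmetries, {\em Topology} {\bf 12} (1973), 63--81.

\bibitem{Levy}
P.~Levy, Vinberg's $\theta$-groups in positive characteristic and
Kostant--Weierstrass slices, {\em Transform. Groups} {\bf 14} (2009),
417--461.

\bibitem{LR}
D.~Luna and R.W.~Richardson, A generalization of the Chevalley
restriction theorem, {\em Duke Math. J.} {\bf 46} (1979), 487--496.

\bibitem{Milne}
J.S.~Milne, {\em \'Etale cohomology}, Princeton University Press,
Princeton, 1980.

\bibitem{PY}
D.~Panyushev and O.~Yakimova, {\em Semi-direct products of Lie
algebras and covariants}, 2017, arXiv:1705.02631.

\bibitem{Vin}
E.B.~Vinberg, The Weyl group of a graded Lie algebra,
{\em Math. USSR-Izv.} {\bf 10} (1976), 463--495.

\end{thebibliography}

\end{document}
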